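\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of stochastic homogenization for non-local Hamilton-Jacobi-Bellman equations}
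\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Zhang proved that convex, super-linear Hamilton-Jacobi-Bellman equations with a vanishing operator of stable type homogenize almost surely in stationary ergodic media, provided that the Hamiltonian satisfies one of two additional conditions. We give a short proof of their theorem, with the same formula for the effective Hamiltonian, which needs neither condition. The lower bound comes from integrating the equation against an invariant density. The upper bound comes from a perturbed test function, whose super-corrector is produced by one application of the Hahn-Banach theorem.

\bigskip

\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35F21, 47G20, 49L25.
\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}

This paper concerns the limit as $\eps\to0$ of the Hamilton-Jacobi-Bellman (HJB) equation
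\begin{equation}\label{HJB}
\left\{
\begin{aligned}
&\partial_t u_\eps=\eps^{\alpha-1}\sL u_\eps+H\Big(\nabla u_\eps,\frac x\eps,\omega\Big) &&\text{in }(0,\infty)\times\R^n,\\
&u_\eps(0,\cdot)=u_0 &&\text{on }\R^n.
\end{aligned}
\right.
\end{equation}
The Hamiltonian $H$ is convex in its first argument and random, $\alpha\in(1,2)$, and
\[
\sL f(x)=\int_{\R^n}\big[f(x+y)-f(x)-\mathbf 1_{\{|y|<1\}}\,y\cdot\nabla f(x)\big]\,\nu(\dd y),
\qquad \nu(\dd y)=\frac{K(y/|y|)}{|y|^{n+\alpha}}\,\dd y .
\]
The function $K$ on the unit sphere is measurable, bounded, even, nonnegative and not almost everywhere zero. As in \cite{JZ}, the solution $u_\eps$ is the viscosity solution given by the control formula \eqref{value} below; see also Remark \ref{rem:visc}.

The subject began with the periodic first order theory of Lions, Papanicolaou and Varadhan \cite{LPV}. Souganidis \cite{So} and Rezakhanlou and Tarver \cite{RT} passed to stationary ergodic media for convex Hamiltonians. Equations with a vanishing second order term were treated by Lions and Souganidis \cite{LS} and by Armstrong and Tran \cite{AT} with the subadditive ergodic theorem, and by Kosygina, Rezakhanlou and Varadhan \cite{KRV} with invariant densities and a minimax argument. Kosygina and Varadhan \cite{KV} extended the last method to time dependent media.

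Recently Jing and Zhang \cite{JZ} carried the method of \cite{KRV} over to \eqref{HJB}. To our knowledge theirs is the only earlier proof of homogenization for this equation. Our purpose is to give a simpler one.

\subsection*{Notations and assumptions}
The medium is a probability space $(\Omega,\mathscr F,\bP)$, with expectation $\bE$, on which $\R^n$ acts by a jointly measurable, measure-preserving and ergodic group $\{\tau_x\}$. The Hamiltonian has the form $H(p,x,\omega)=H(p,\tau_x\omega)$, and $L(q,\omega)=\sup_p\,[p\cdot q-H(p,\omega)]$ is its Lagrangian. We usually omit $\omega$. Thus $H(p,x)$ and $L(q,x)$ denote realizations, while $H(p)$ and $L(q)$ denote random variables. We assume the following.
\begin{itemize}
\item[{\bf(A1)}] $H$ is convex in $p$, and $c_1|p|^\beta-c_2\le H(p,\omega)\le c_3|p|^\beta+c_4$ for some $\beta>1$ and $c_1,\dots,c_4>0$.
\item[{\bf(A2)}] For each $\ell>0$, the functions $x\mapsto H(p,x,\omega)$ with $|p|\le\ell$ and $\omega\in\Omega$ have a common modulus of continuity.
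\item[{\bf(A3)}] $u_0$ is uniformly continuous on $\R^n$. It need not be bounded.
\end{itemize}
These are the basic assumptions of \cite{JZ}. There {\bf(A2)} is written with an essential supremum over $\omega$; the realizations being continuous, this is the same condition once an invariant null set is discarded. By Legendre duality, $L$ satisfies {\bf(A2)} as well, and it satisfies {\bf(A1)} with exponent $\beta'=\beta/(\beta-1)$ and other constants.

We fix a smooth even probability density $\eta$ supported in the unit ball, and put $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)$. Mollification is in the space variable unless we say otherwise. We write $\sL_\eps=\eps^{\alpha-1}\sL$, and $\sX$ for the space of $f\in C^2(\R^n)$ with $[f]:=\|\nabla f\|_\infty+\|D^2f\|_\infty<\infty$.

\subsection{Main result}
Let $\ol H$ be the effective Hamiltonian of \cite{JZ}, which is recalled in \eqref{EffH}. It is finite and convex, hence continuous. We use the following classical fact \cite{Is,CL}. For continuous $\ol H$ and uniformly continuous $u_0$, the problem
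\begin{equation}\label{hHJ}
\partial_t\ol u=\ol H(\nabla\ol u)\quad\text{in }(0,T)\times\R^n,\qquad \ol u(0,\cdot)=u_0,
\end{equation}
has exactly one viscosity solution that is uniformly continuous on $[0,T]\times\R^n$, and the map $u_0\mapsto\ol u$ does not increase uniform distances.

\begin{thm}\label{thm:main}
Assume {\upshape\bf(A1)} and {\upshape\bf(A2)}. There is an event $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$, every $u_0$ satisfying {\upshape\bf(A3)} and all $R,T>0$,
\[
\lim_{\eps\to0}\ \sup_{t\in[0,T]}\ \sup_{|x|\le R}\,|u_\eps(t,x,\omega)-\ol u(t,x)|=0 .
\]
\end{thm}

This contains \cite[Theorem 1.1]{JZ}, which assumes in addition that $K$ is smooth and that one of two further conditions holds. Their condition {\bf(B)} compares $H(p,x)$ with $(1+\gamma)H(p/(1+\gamma),0)$, uniformly in $p$, for small $|x|$ and $\gamma$. Their condition {\bf(C)} is $\beta>n$. No result of \cite{JZ} is used below.

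The proof shows that every subsequential limit $u$ solves \eqref{hHJ}. It differs from the proof in \cite{JZ} in three main respects.

First, we obtain the lower bound by multiplying the equation by $\rho(x/\eps)\psi(t,x)$, where $\rho$ is an invariant density, and integrating by parts. This needs only the spatial ergodic theorem. The environment process and its ergodicity do not appear, and all points $x$ are treated at once.

Second, the definition of $\ol H$ says that a certain sublinear functional on vector fields is bounded below. Any linear functional beneath it is the gradient of a super-corrector. This replaces two minimax arguments and a passage to a weak limit.

Third, we never bound the super-corrector from above at every point, which is what {\bf(B)} and {\bf(C)} achieve in \cite{JZ}. The maximum principle needs only a lower bound everywhere and an upper bound at one point of each unit ball. Both hold for free, and one short argument replaces the two separate martingale arguments of \cite{JZ}.

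Several ideas are borrowed. The formula for $\ol H$, the truncated Hamiltonians, and the plan of finding a super-corrector by duality and then mollifying it come from \cite{KRV}; for related dualities see \cite{Go,GO}. Writing $\sL$ in divergence form, and testing the corrector inequality against a polynomially decaying weight, are ideas of \cite{JZ}. We implement them with an explicit fractional gradient (see \cite{Si} for constant $K$) in place of a Fourier multiplier. Using the dynamics to compare a rough super-corrector with its averages is in the spirit of \cite{KV}. The lower bound applies the oscillating test functions of Murat and Tartar \cite{MT}, and is akin to the adjoint method of Evans \cite{Ev10}. The upper bound applies the perturbed test function method \cite{Ev89}. Our equicontinuity estimate compares a solution with a multiple of itself, a familiar device for super-linear Hamiltonians \cite{DL}. H\"older and Lipschitz estimates of a similar nature, under other hypotheses, are in \cite{CC,BLT,CLLT}.

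\subsection*{Organization of the paper}
Section \ref{sec:prelim} puts $\sL$ in divergence form and replaces $u_\eps$ by smooth approximate solutions, so that all later computations are classical. Section \ref{sec:eff} recalls the effective Hamiltonian. Equicontinuity and the lower bound are proved in Section \ref{sec:lower}. The super-correctors are built in Section \ref{sec:super}, and Section \ref{sec:upper} contains the upper bound and the proof of Theorem \ref{thm:main}.

%%%%%%%%%%
\section{Preliminaries on the operator and the equation}\label{sec:prelim}

\subsection{The operator $\sL$ in divergence form}
The measure $\nu$ is even, and $\int|y|\min(1,|y|)\,\nu(\dd y)<\infty$ because $1<\alpha<2$. Hence the indicator may be dropped from the definition of $\sL$. For $f\in\sX$ the function $\sL f$ is continuous, and it is nonpositive at a global maximum of $f$. Moreover,
\begin{equation}\label{Lfacts}
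\|\sL f\|_\infty\le C[f],\qquad \|\sL f\|_{L^1}\le C\|f\|_{W^{2,1}},\qquad
\sL_\eps\big(\eps f(\cdot/\eps)\big)=(\sL f)(\cdot/\eps),
\end{equation}
and $\int g\,\sL f=\int f\,\sL g$ for $f\in C^2_b$ and $g\in C^2_c$.

For $f\in C^1_b(\R^n)$ define the bounded vector field
\[
\cG f(x)=\frac1\alpha\int_{\R^n}y\,\big[f(x+y)-f(x)\big]\,\nu(\dd y).
\]
The operator $\cG=(\cG_1,\dots,\cG_n)$ commutes with translations, sends even functions to odd ones, and satisfies $\|\cG f\|_{L^1}\le C\|f\|_{W^{1,1}}$. Let $\kappa$ be the probability density proportional to $(1+|x|^2)^{-(n+\alpha-1)/2}$.

\begin{lem}\label{lem:G}
We have $\sL f=\sum_i\cG_i\,\partial_if$ for $f\in\sX$, and $|\cG\kappa|\le C\kappa$.
\end{lem}

\begin{proof}
Fix $x$ and put $h(y)=y\cdot(\nabla f(x+y)-\nabla f(x))$. Then $f(x+y)-f(x)-y\cdot\nabla f(x)=\int_0^1s^{-1}h(sy)\,\dd s$. Since $\int h(sy)\,\nu(\dd y)=s^\alpha\int h\,\dd\nu$, we get $\sL f(x)=\alpha^{-1}\int h\,\dd\nu$, which is the first claim.

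For $|y|\le1$ we have $|\kappa(x+y)-\kappa(x)|\le C|y|\kappa(x)$, and for $|y|>1$ we have $|y|\,\nu(\dd y)\le C\kappa(y)\,\dd y$. Thus $|\cG\kappa|\le C(\kappa+\kappa*\kappa)$. Finally $\kappa*\kappa\le C\kappa$, because one of $|y|$ and $|x-y|$ is at least $|x|/2$.
\end{proof}

\subsection{The control problem and smooth approximate solutions}
Fix $\omega$. Let $Z$ be the symmetric stable process with generator $\sL$, and let $\mathbb E$ be the expectation over $Z$. We have $\mathbb E|Z_1|<\infty$, and $\eps Z_{s/\eps}$ has generator $\sL_\eps$. A control is a bounded Borel map $c(s,x)\in\R^n$ that is Lipschitz in $x$, uniformly in $s$. It determines the path $X_s=x+\int_0^sc(s',X_{s'})\,\dd s'+\eps Z_{s/\eps}$. The solution of \eqref{HJB} is
\begin{equation}\label{value}
u_\eps(t,x)=\sup_cJ(t,x,c),\qquad
J(t,x,c)=\mathbb E\Big[u_0(X_t)-\int_0^tL\big(c(s,X_s),X_s/\eps\big)\,\dd s\Big].
\end{equation}
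From stochastic calculus we need only Dynkin's formula, which is the expectation of It\^o's formula \cite[Theorem 4.4.7]{Ap}: if $f\in C^{1,2}$ and $\partial_sf$, $\nabla f$, $D^2f$ are bounded, then
\begin{equation}\label{Dynkin}
\mathbb Ef(t,X_t)=f(0,x)+\mathbb E\int_0^t\big(\partial_sf+\sL_\eps f+c\cdot\nabla f\big)(s,X_s)\,\dd s .
\end{equation}

For $r\ge1$, let $u^r_\eps$ be the supremum in \eqref{value} over controls with $|c|\le r$. Then $u^r_\eps\uparrow u_\eps$ as $r\to\infty$. The corresponding Hamiltonian is
\[
H_r(p,x)=\max_{|q|\le r}\,[\,p\cdot q-L(q,x)\,]\le H(p,x).
\]
It is convex and $r$-Lipschitz in $p$, and uniformly continuous in $x$, uniformly in $p$. By {\bf(A1)}, for each $\ell$ we have $H_r=H$ on $\{|p|\le\ell\}\times\R^n$ once $r$ is large.

The next lemma is a standard verification argument, which we include for completeness.

\begin{lem}\label{lem:smooth}
Let $u_0\in\sX$ and $T>0$. There is a constant $A$ with the following property. For all $\eps,\sigma\in(0,1]$ and $r\ge1$ there is $w\in C^{1,2}([0,T]\times\R^n)$, with $\nabla w$ and $D^2w$ bounded, such that
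\[
|w-u^r_\eps|\le\sigma,\qquad|\partial_tw|\le A,\qquad
\big|\partial_tw-\sL_\eps w-H_r(\nabla w,x/\eps)\big|\le\sigma .
\]
\end{lem}

\begin{proof}
The jumps of $Z$ of size less than one contribute to $Z_1$ an independent summand with characteristic function $\exp\int_{|y|<1}(\cos(\xi\cdot y)-1)\,\nu(\dd y)\le Ce^{-|\xi|^\alpha/C}$, which is a Schwartz function. So $Z_1$ has a density in $W^{1,1}$. By scaling, the semigroup $P_t$ of $\sL_\eps$ satisfies $\|\nabla P_tf\|_\infty\le C_\eps t^{-1/\alpha}\|f\|_\infty$. As $1/\alpha<1$ and $H_r$ is Lipschitz in $p$, the contraction principle, applied on successive time intervals of a fixed length, solves
\[
z(t)=P_tu_0+\int_0^tP_{t-s}\,g(s)\,\dd s,\qquad g(s,x):=H_r(\nabla z(s,x),x/\eps),
\]
with $z-u_0$ and $\nabla z$ bounded and uniformly continuous on $[0,T]\times\R^n$. The function $w=\eta_\delta*z$ has the stated regularity, and $\partial_tw=\sL_\eps w+\eta_\delta*g$. As $\delta\to0$, we have $w\to z$, $\nabla w\to\nabla z$ and $\eta_\delta*g\to g$ uniformly. It remains to show that $z=u^r_\eps$ and that $u^r_\eps$ is $A$-Lipschitz in $t$.

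Apply \eqref{Dynkin} to $w(t-s,\cdot)$ and let $\delta\to0$. With $h(s,y,q)=q\cdot\nabla z(t-s,y)-L(q,y/\eps)$, this gives
\[
J(t,x,c)=z(t,x)+\mathbb E\int_0^t\Big[h\big(s,X_s,c(s,X_s)\big)-\max_{|q|\le r}h(s,X_s,q)\Big]\dd s .
\]
Hence $u^r_\eps\le z$. The function $h$ is concave in $q$, and uniformly continuous in $(s,y)$, uniformly for $|q|\le r$. Choose maximizers $q$ at the nodes of a fine grid in $(s,y)$ and interpolate them by a Lipschitz partition of unity. This yields controls with $|c|\le r$ for which the bracket is uniformly as small as we wish. So $u^r_\eps=z$.

Finally, for $t<t'$, formula \eqref{Dynkin} applied to $u_0$ gives
\[
J(t',x,c)-J(t,x,c)=\mathbb E\int_t^{t'}\big[\sL_\eps u_0+c\cdot\nabla u_0-L(c,\cdot/\eps)\big](s,X_s)\,\dd s .
\]
Put $A=\|\sL u_0\|_\infty+c_3\|\nabla u_0\|_\infty^\beta+c_2+c_4$. The integrand is at most $A$. It is at least $-A$ if $c$ is reset to zero after time $t$, and resetting does not change $J(t,x,c)$. Therefore $|u^r_\eps(t',x)-u^r_\eps(t,x)|\le A(t'-t)$.
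\end{proof}

%%%%%%%%%%
\section{The effective Hamiltonian}\label{sec:eff}

The realization of a random variable $f$ is $\wt f(x)=f(\tau_x\omega)$. Operators that commute with translations, such as $\nabla$, $\sL$, $\cG$ and convolution, act on random variables: we apply them to $\wt f$ and evaluate at $x=0$. Let $\sU$ be the space of bounded random variables whose realizations lie in $C^2_b(\R^n)$ almost surely. By ergodicity, the $C^2_b$ norm of the realization is almost surely constant. Note that $\varphi*f\in\sU$ when $\varphi\in W^{2,1}(\R^n)$ and $f\in L^\infty(\Omega)$.

Stationarity and Fubini's theorem give
\begin{equation}\label{adjoint}
\bE[g\,(\varphi*f)]=\bE\Big[f\int_{\R^n}\varphi\,\wt g\,\dd x\Big]
\qquad\text{for }\varphi\in L^1(\R^n),\ f\in L^\infty(\Omega),\ g\in L^1(\Omega).
\end{equation}
In the same way, since $\nu$ is even, random variables with realizations in $C^1_b$ satisfy
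\begin{equation}\label{parts}
\bE[g\,\nabla f]=-\bE[f\,\nabla g],\qquad \bE[g\,\cG f]=-\bE[f\,\cG g].
\end{equation}
We use the ergodic theorem in the following form \cite[Section 7.1]{JKO}: if $f\in L^\infty(\Omega)$, then almost surely $\wt f(\cdot/\eps)\to\bE f$ weakly-$*$ in $L^\infty(\R^n)$ as $\eps\to0$.

Following \cite{KRV} and \cite[Section 3]{JZ}, let $\sE$ be the set of pairs $(b,\rho)\in L^\infty(\Omega;\R^n)\times\sU$ such that $\rho>0$ almost surely, $\bE\rho=1$, and
\begin{equation}\label{FP}
\bE\big[\rho\,(b\cdot\nabla f+\sL f)\big]=0\qquad\text{for all }f\in\sU .
\end{equation}
The effective Hamiltonian is
\begin{equation}\label{EffH}
\ol H(p)=\sup_{(b,\rho)\in\sE}\big(p\cdot\bE[\rho b]-\bE[\rho L(b)]\big).
\end{equation}
It is convex. It is finite because $(0,1)\in\sE$ and $p\cdot b-L(b)\le c_3|p|^\beta+c_4$.

Let $\sS$ be the space of $F\in L^\infty(\Omega;\R^n)$ with $\bE[F\cdot\nabla f]=0$ for all $f\in\sU$. By Lemma \ref{lem:G} and \eqref{parts} we have $\bE[\rho\,\sL f]=-\bE[\cG\rho\cdot\nabla f]$. Hence
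\begin{equation}\label{flux}
\text{\eqref{FP} holds if and only if }\ \rho b-\cG\rho\in\sS .
\end{equation}

Since $\R^{n+1}$ is separable, we may fix a countable set $\sE_0\subset\sE$ whose points $(\bE[\rho b],\bE[\rho L(b)])$ are dense among those of $\sE$. Then \eqref{EffH} holds for every $p$ with $\sE_0$ in place of $\sE$.

\begin{lem}\label{lem:event}
Almost surely, the following holds for every $(b,\rho)\in\sE_0$. The realizations of $\rho$, $\rho b$ and $\rho L(b)$, evaluated at $x/\eps$, converge weakly-$*$ to their means as $\eps\to0$. Moreover $\wt\rho$ is a nonnegative function in $C^2_b$, and
\begin{equation}\label{FPx}
\int_{\R^n}\wt\rho\,\big(\wt b\cdot\nabla g+\sL g\big)\,\dd x=0\qquad\text{for all }g\in C^2_c(\R^n).
\end{equation}
\end{lem}

\begin{proof}
Only \eqref{FPx} needs proof. Test \eqref{FP} with $g*f$, where $f\in L^\infty(\Omega)$ is arbitrary. By \eqref{adjoint}, the integral in \eqref{FPx} vanishes almost surely for each fixed $g$. It is continuous in $g$ for the $W^{2,1}$ norm, so countably many $g$ suffice.
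\end{proof}

%%%%%%%%%%
\section{Equicontinuity and the lower bound}\label{sec:lower}

Here and in Section \ref{sec:upper} we fix $\omega$, $T>0$, $u_0\in\sX$, and sequences $\eps_k\in(0,1]$ and $r_k\ge k$. We let $w_k$ be given by Lemma \ref{lem:smooth} with $\eps=\eps_k$, $r=r_k$ and $\sigma=1/k$, and we often drop the index from $\eps_k$ and $r_k$. Thus
\begin{equation}\label{wk}
|w_k(0,\cdot)-u_0|\le\frac1k,\qquad|\partial_tw_k|\le A,\qquad
\big|\partial_tw_k-\sL_\eps w_k-H_r(\nabla w_k,x/\eps)\big|\le\frac1k .
\end{equation}
In particular $|w_k-u_0|\le1+AT$. After enlarging $A$, we therefore also have
\begin{equation}\label{growth}
|w_k(t,x)-w_k(t,y)|\le A(1+|x-y|).
\end{equation}

\subsection{Equicontinuity}
Define
\[
\varpi_k(s)=\sup\{|w_k(t,x)-w_k(t,y)|:\ t\in[0,T],\ |x-y|\le s\},\qquad
\varpi(s)=\limsup_{k\to\infty}\varpi_k(s).
\]

\begin{prop}\label{prop:equi}
We have $\varpi(0+)=0$. Consequently, a subsequence of $(w_k)$ converges locally uniformly to a uniformly continuous function $u$ on $[0,T]\times\R^n$ with $u(0,\cdot)=u_0$.
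\end{prop}

\begin{proof}
Choose $\mu>1$ with $c_3\mu^{1-\beta}<c_1$. Fix $R\in(0,1]$, and let $\chi\in\sX$ be a multiple of $\sqrt{1+|x|^2}-1$ so large that $\chi(x)\ge(A+1)(1+|x|)$ for $|x|\ge R$. Fix $k$, $t$ and $z\in\R^n$, and put $f=w_k(t,\cdot)$. By \eqref{growth},
\begin{equation}\label{cap}
f(x)-\chi(x-z)\le f(z)+\varpi_k(R)\qquad\text{for all }x .
\end{equation}
For $N\ge A+1$ consider
\[
\Psi(x,y)=(\mu-1)\big[f(x)-\chi(x-z)\big]+\big[f(x)-f(y)-N|x-y|\big].
\]
By \eqref{growth}, $\Psi$ tends to $-\infty$ at infinity, so it has a maximum point $(\bar x,\bar y)$.

Suppose that $\bar x\ne\bar y$. Below, $C_R$ denotes constants independent of $N$, $k$, $t$ and $z$. The first order conditions give $|\nabla f(\bar y)|=N$ and $\mu|\nabla f(\bar x)|\le N+C_R$. The function $h\mapsto\Psi(\bar x+h,\bar y+h)$ is maximal at $h=0$, so
\[
\mu\,\sL_\eps f(\bar x)-\sL_\eps f(\bar y)\le(\mu-1)\,\sL_\eps\chi(\bar x-z)\le C_R .
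\]
By \eqref{wk} we have $|\sL_\eps f+H_r(\nabla f,\cdot/\eps)|\le A+1$. Therefore
\[
H_r(\nabla f(\bar y),\bar y/\eps)\le\mu H_r(\nabla f(\bar x),\bar x/\eps)+C_R .
\]
If $k$ is so large that $H_r=H$ for $|p|\le N$, then {\bf(A1)} yields $c_1N^\beta\le c_3\mu^{1-\beta}(N+C_R)^\beta+C_R$. We fix $N=N(R)$ so large that this is false.

Thus $\bar x=\bar y$ for all large $k$, whatever $t$ and $z$ are. By \eqref{cap}, it follows that $\Psi(x,z)\le(\mu-1)(f(z)+\varpi_k(R))$ for every $x$. In other words,
\[
\mu\,\big(f(x)-f(z)\big)\le(\mu-1)\,\varpi_k(R)+(\mu-1)\,\chi(x-z)+N|x-z| .
\]
Take the supremum over $t$ and over $|x-z|\le s$. Letting $k\to\infty$, then $s\to0$, and then $R\to0$, we get $\mu\,\varpi(0+)\le(\mu-1)\,\varpi(0+)$. Since $\varpi(0+)\le A$ is finite, it is zero. Each $w_k$ is Lipschitz and $|\partial_tw_k|\le A$, so the sequence is uniformly equicontinuous, and the Arzel\`a-Ascoli theorem applies.
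\end{proof}

\begin{rem}\label{rem:visc}
Taking $\eps_k=\eps$ constant, we see that $w_k\to u_\eps$ locally uniformly. By \eqref{wk} and the stability of viscosity solutions, \eqref{value} does define a viscosity solution of \eqref{HJB}. The same follows for general $u_0$ by uniform approximation. We never use uniqueness for \eqref{HJB}.
\end{rem}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Suppose that $\omega$ lies in the event of Lemma \ref{lem:event}, that $\eps_k\to0$, and that $w_k\to u$ locally uniformly. Then $\partial_tu\ge\ol H(\nabla u)$ in $(0,T)\times\R^n$ in the viscosity sense.
\end{prop}

\begin{proof}
Fix $(b,\rho)\in\sE_0$. Let $\rho_k$, $m_k$ and $\ell_k$ be the realizations of $\rho$, $\rho b$ and $\rho L(b)$, evaluated at $x/\eps_k$. Once $r_k\ge\|b\|_\infty$, \eqref{wk} and the definition of $H_r$ give
\begin{equation}\label{lin}
\rho_k\,\partial_tw_k\ge\rho_k\,\sL_\eps w_k+m_k\cdot\nabla w_k-\ell_k-\rho_k/k\qquad\text{a.e.}
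\end{equation}
After rescaling, \eqref{FPx} reads $\int(m_k\cdot\nabla g+\rho_k\sL_\eps g)\,\dd x=0$. Multiply \eqref{lin} by a nonnegative $\psi\in C^\infty_c((0,T)\times\R^n)$, integrate, and use this identity with $g=\psi w_k$ at each time. We obtain
\begin{equation}\label{weak}
\iint\big(-w_k\rho_k\,\partial_t\psi+w_k\,m_k\cdot\nabla\psi+\ell_k\psi\big)\,\dd x\,\dd t\ \ge\ \int_0^TB_k(w_k)\,\dd t-\frac Ck,
\end{equation}
where, at each fixed time,
\[
B_k(f)=\int_{\R^n}\rho_k\,\big[\psi\,\sL_\eps f-\sL_\eps(\psi f)\big]\,\dd x .
\]

We claim that $B_k(w_k)\to0$ uniformly in $t$, and we prove this from two bounds. First, by \eqref{Lfacts},
\begin{equation}\label{B1}
|B_k(f)|\le C\eps^{\alpha-1}\big(|f(0)|+[f]\big)\qquad\text{for }f\in\sX .
\end{equation}
Second, for $f\in C^2_b$ the symmetry of $\sL$ gives $B_k(f)=\int f\,[\sL_\eps(\psi\rho_k)-\psi\sL_\eps\rho_k]\,\dd x$. The bracket equals
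\[
\rho_k\,\sL_\eps\psi+\eps^{\alpha-1}\int\big[\psi(x+y)-\psi(x)\big]\big[\rho_k(x+y)-\rho_k(x)\big]\,\nu(\dd y).
\]
Its $L^1$ norm is at most $C+C\eps^{\alpha-1}\int|y|\min(1,|y|/\eps)\,\nu(\dd y)$. By the homogeneity of $\nu$, this quantity is finite and independent of $\eps$. Hence
\begin{equation}\label{B2}
|B_k(f)|\le C\|f\|_\infty\qquad\text{for }f\in C^2_b .
\end{equation}
For $s\in(0,1)$, apply \eqref{B1} to $\eta_s*w_k$ and \eqref{B2} to $w_k-\eta_s*w_k$. In view of \eqref{growth}, we get $|B_k(w_k)|\le C_s\eps_k^{\alpha-1}+C\varpi_k(s)$. The claim now follows from Proposition \ref{prop:equi}.

Each product on the left of \eqref{weak} has one factor that converges uniformly and one that converges weakly-$*$. In the limit we find
\[
\partial_tu\ge\bE[\rho b]\cdot\nabla u-\bE[\rho L(b)]
\]
in the sense of distributions. The coefficients are constant, so every space-time mollification of $u$ satisfies this inequality pointwise. Taking the supremum over $\sE_0$, we see that the mollifications are classical super-solutions of $\partial_tu=\ol H(\nabla u)$. They converge to $u$ locally uniformly, so $u$ is a viscosity super-solution.
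\end{proof}

%%%%%%%%%%
\section{Approximate super-correctors}\label{sec:super}

Throughout this section $p\in\R^n$ is fixed, and constants may depend on it.

\subsection{An application of the Hahn-Banach theorem}

\begin{prop}\label{prop:HB}
There is $v\in L^\beta(\Omega;\R^n)$ with $\bE v=0$, whose realizations are almost surely curl-free in the sense of distributions, and which has the following property. For every smooth even probability density $\varphi\in W^{2,1}(\R^n)$,
\begin{equation}\label{corr}
\sum_i(\cG_i\varphi)*v_i+\varphi*H(p+v)\le\ol H(p)\qquad\text{almost surely}.
\end{equation}
\end{prop}

\begin{proof}
Consider all pairs $(b,\rho)\in L^\infty(\Omega;\R^n)\times\sU$ with $\rho>0$ almost surely, without any normalization. For such a pair, and for $F\in L^\infty(\Omega;\R^n)$, put
\[
\Phi(b,\rho)=\bE\big[\rho\,\big(L(b)-p\cdot b+\ol H(p)\big)\big],\qquad
\Gamma(F)=\inf\big\{\Phi(b,\rho):\ \rho b-\cG\rho-F\in\sS\big\}.
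\]
The functional $\Gamma$ has three properties.
\begin{itemize}
\item[(a)] $\Gamma(0)\ge0$. By \eqref{flux}, this is just the definition \eqref{EffH} of $\ol H(p)$.
\item[(b)] $\Gamma(F)\le C\|F\|_{L^{\beta'}}$. Indeed, for a constant $s>0$ the pair $(F/s,s)$ is admissible for $F$, and $\Phi(F/s,s)\le Cs\,(1+s^{-\beta'}\|F\|^{\beta'}_{L^{\beta'}})$. Now let $s\downarrow\|F\|_{L^{\beta'}}$.
\item[(c)] $\Gamma$ is sublinear. Multiplying $\rho$ by positive constants gives homogeneity. If $(b_j,\rho_j)$ is admissible for $F_j$, $j=1,2$, put $\rho=\rho_1+\rho_2$ and $b=(\rho_1b_1+\rho_2b_2)/\rho$. Then $(b,\rho)$ is admissible for $F_1+F_2$, and $\Phi(b,\rho)\le\Phi(b_1,\rho_1)+\Phi(b_2,\rho_2)$ by the convexity of $L$.
\end{itemize}
The last inequality with $F_2=-F_1$, together with (a), shows that $\Gamma$ is finite. By the Hahn-Banach theorem there is a linear functional below $\Gamma$. By (b), it is represented by some $v\in L^\beta(\Omega;\R^n)$:
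\begin{equation}\label{dom}
\bE[v\cdot F]\le\Gamma(F)\qquad\text{for all }F\in L^\infty(\Omega;\R^n).
\end{equation}

If $F\in\sS$, then $\Gamma(\pm F)=\Gamma(0)=0$, so $\bE[v\cdot F]=0$. By \eqref{parts}, $\sS$ contains the constants. It also contains the fields $(\partial_jg*f)e_i-(\partial_ig*f)e_j$ with $g\in C^\infty_c(\R^n)$ and $f\in L^\infty(\Omega)$. The constants give $\bE v=0$. By \eqref{adjoint}, the other fields give $\int(\wt v_i\,\partial_jg-\wt v_j\,\partial_ig)\,\dd x=0$ almost surely. Using a countable dense family of $g$, we conclude that $\wt v$ is almost surely curl-free.

Any pair $(b,\rho)$ is admissible for $F=\rho b-\cG\rho$. For this $F$, \eqref{dom} gives
\[
\bE\big[\rho\,\big(b\cdot(p+v)-L(b)\big)\big]-\bE[v\cdot\cG\rho]\le\ol H(p)\,\bE\rho .
\]
Enumerate $\Q^n$, and let $b$ maximize $q\cdot(p+v)-L(q)$ among the first $m$ points $q$. Letting $m\to\infty$, by monotone convergence,
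\[
\bE[\rho\,H(p+v)]-\bE[v\cdot\cG\rho]\le\ol H(p)\,\bE\rho .
\]
Now take $\rho=\varphi*f$, where $f\in L^\infty(\Omega)$ and $\inf f>0$. Then $\cG\rho=(\cG\varphi)*f$. Since $\varphi$ is even and $\cG\varphi$ is odd, \eqref{adjoint} turns the last inequality into
\[
\bE\Big[f\,\Big(\varphi*H(p+v)+\sum_i(\cG_i\varphi)*v_i-\ol H(p)\Big)\Big]\le0 .
\]
As $f$ is arbitrary, \eqref{corr} follows.
\end{proof}

\subsection{Smooth super-correctors}

\begin{prop}\label{prop:V}
Almost surely there are a constant $C$ and a Lipschitz function $U$, with $\eps U(\cdot/\eps)\to0$ locally uniformly as $\eps\to0$, such that the following holds. For every $r\ge1$ there is $V\in\sX$ satisfying, for all $x\in\R^n$,
\begin{gather}
\sL V(x)+H_r(p+\nabla V(x),x)\le\ol H(p)+1/r,\label{V1}\\
V(x)\ge U(x)-C,\qquad\min_{|y-x|\le1}V(y)\le U(x)+C.\label{V2}
\end{gather}
\end{prop}

Note that $U$ and $C$ do not depend on $r$.

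\begin{proof}
Let $v$ be given by Proposition \ref{prop:HB}, and take $\varphi=\kappa$ in \eqref{corr}. By Lemma \ref{lem:G} and {\bf(A1)},
\[
c_1\,\kappa*|p+v|^\beta\le C+C\,\kappa*|v| .
\]
Both sides are almost surely finite, so Young's inequality gives $\kappa*|v|^\beta\le C$. By Fubini's theorem, almost every realization satisfies this bound at almost every $x$. Hence, almost surely,
\begin{equation}\label{uloc}
\sup_{x\in\R^n}\int_{|y-x|\le1}|\wt v(y)|^\beta\,\dd y\le C .
\end{equation}

Since $\wt v$ is curl-free, $\wt v=\nabla W$ for some $W\in W^{1,\beta}_{\rm loc}(\R^n)$. By \eqref{uloc}, each $V_\delta=\eta_\delta*W$ belongs to $\sX$. Put $U=V_1$, and choose the additive constant in $W$ so that $U(0)=0$. The gradient of $U$ is the realization of $\eta*v$, which is bounded and has mean zero. So the functions $\eps U(\cdot/\eps)$ are uniformly Lipschitz and vanish at the origin, and their gradients tend weakly-$*$ to zero by the ergodic theorem. They therefore tend to zero locally uniformly.

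By Lemma \ref{lem:G}, $\sL V_\delta=\sum_i(\cG_i\eta_\delta)*\wt v_i$, the exchange of integrals being justified by \eqref{uloc}. Apply \eqref{corr} with $\varphi=\eta_\delta$, for $\delta=1,\frac12,\frac13,\dots$. Almost surely, for all these $\delta$,
\[
\sL V_\delta+\eta_\delta*H(p+\wt v,\cdot)\le\ol H(p)
\]
holds almost everywhere on $\R^n$, and hence everywhere by continuity. Since $H(p+\wt v,\cdot)\ge q\cdot(p+\wt v)-L(q,\cdot)$, it follows that
\[
\sL V_\delta+q\cdot(p+\nabla V_\delta)-\eta_\delta*L(q,\cdot)\le\ol H(p)\qquad\text{for all }q\in\R^n .
\]
Given $r$, choose $\delta$ so small that $|\eta_\delta*L(q,\cdot)-L(q,\cdot)|\le1/r$ for all $|q|\le r$, which is possible by {\bf(A2)}. Then $V=V_\delta$ satisfies \eqref{V1}.

To prove \eqref{V2}, observe that $\eta*V=\eta_\delta*U$. As $U$ is Lipschitz,
\begin{equation}\label{avg}
|\eta*V-U|\le C .
\end{equation}
This gives the second inequality in \eqref{V2}. For the first, \eqref{V1} implies that $\sL V+q\cdot\nabla V\le C$ whenever $|q|\le1$. By \eqref{Dynkin} with $\eps=1$ and the constant control $q$, we get $\mathbb EV(x+q+Z_1)\le V(x)+C$. Integrating against $\eta(q)\,\dd q$ and using \eqref{avg}, we obtain
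\[
V(x)\ge\mathbb E\,(\eta*V)(x+Z_1)-C\ge\mathbb E\,U(x+Z_1)-C\ge U(x)-C,
\]
where the last step uses $\mathbb E|Z_1|<\infty$.
\end{proof}

%%%%%%%%%%
\section{The upper bound and the proof of the theorem}\label{sec:upper}

Let $\Omega_0$ be the intersection of the event of Lemma \ref{lem:event} with the events of Proposition \ref{prop:V} for all $p\in\Q^n$. It has probability one and does not depend on $u_0$ or $T$. We keep the notation of Section \ref{sec:lower}.

\begin{prop}\label{prop:upper}
Suppose that $\omega\in\Omega_0$, that $\eps_k\to0$, and that $w_k\to u$ locally uniformly. Then $\partial_tu\le\ol H(\nabla u)$ in $(0,T)\times\R^n$ in the viscosity sense.
\end{prop}

\begin{proof}
Let a smooth function touch $u$ from above at $(t_0,x_0)\in(0,T)\times\R^n$, with time derivative $a$ and gradient $p_0$ at that point. We must show that $a\le\ol H(p_0)$. Fix $\theta\in(0,1)$ and $p\in\Q^n$ with $|p-p_0|<\theta$. Let $U$ and $V_k$ be given by Proposition \ref{prop:V} for this $p$ and for $r=r_k$. Put
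\[
\phi(t,x)=a(t-t_0)+p_0\cdot(x-x_0)+M\Big(\sqrt{1+|t-t_0|^2+|x-x_0|^2}-1\Big).
\]
The functions $u$, $w_k$ and $\eps_kU(\cdot/\eps_k)$ grow at most linearly, uniformly in $k$. So we can fix $M$ so large that $u-\phi$ has a strict global maximum at $(t_0,x_0)$, and that
\[
\Theta_k(t,x):=w_k(t,x)-\phi(t,x)+\eps_k|U(x/\eps_k)|\le C-|x|\qquad\text{for all }k,t,x.
\]
Note that $\Theta_k\to u-\phi$ locally uniformly. Consider
\[
\Xi_k(t,x)=w_k(t,x)-\phi(t,x)-(1-\theta)\,\eps_kV_k(x/\eps_k).
\]
The first inequality in \eqref{V2} gives $\Xi_k\le\Theta_k+C\eps_k$. The second provides points $x_k'$ with $|x_k'-x_0|\le\eps_k$ such that $\liminf_k\Xi_k(t_0,x_k')\ge(u-\phi)(t_0,x_0)$. Hence $\Xi_k$ attains its maximum over $[0,T]\times\R^n$ at a point $(t_k,x_k)$, and $(t_k,x_k)\to(t_0,x_0)$.

Let $k$ be large. We evaluate $w_k$ and $\phi$ at $(t_k,x_k)$, and $V_k$ at $y_k=x_k/\eps_k$. By maximality and the scaling in \eqref{Lfacts},
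\[
\partial_tw_k=\partial_t\phi,\qquad
\sL_\eps w_k\le\sL_\eps\phi+(1-\theta)\sL V_k,\qquad
\nabla w_k=(1-\theta)(p+\nabla V_k)+\theta p_k,
\]
where $p_k=p+(\nabla\phi-p)/\theta$ satisfies $|p_k|\le|p_0|+2$. Now use \eqref{wk}, the convexity of $H_r$, and then \eqref{V1} and {\bf(A1)}:
\begin{align*}
\partial_t\phi&\le\sL_\eps\phi+(1-\theta)\big[\sL V_k+H_r(p+\nabla V_k,y_k)\big]+\theta H_r(p_k,y_k)+1/k\\
&\le C\eps_k^{\alpha-1}+(1-\theta)\,\ol H(p)+\theta\big(c_3(|p_0|+2)^\beta+c_4\big)+2/k .
\end{align*}
Let $k\to\infty$ and then $\theta\to0$. Since $p\to p_0$ and $\ol H$ is continuous, we get $a\le\ol H(p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega\in\Omega_0$. If $u_0$ is uniformly continuous, the functions $\eta_\delta*u_0$ belong to $\sX$ and converge to $u_0$ uniformly. Neither $u_0\mapsto u_\eps$ nor $u_0\mapsto\ol u$ increases uniform distances, the former by \eqref{value}. We may therefore assume that $u_0\in\sX$.

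If the conclusion fails, there are $\gamma>0$, $\eps_k\to0$ and points $(t_k,x_k)$ with $t_k\in[0,T]$ and $|x_k|\le R$ such that $|u_{\eps_k}-\ol u|(t_k,x_k)\ge\gamma$. Choose $r_k\ge k$ with $|u^{r_k}_{\eps_k}-u_{\eps_k}|(t_k,x_k)\le1/k$. The corresponding functions $w_k$ satisfy
\[
|w_k-\ol u|(t_k,x_k)\ge\gamma-2/k .
\]
By Proposition \ref{prop:equi}, a subsequence of $(w_k)$ converges locally uniformly to a uniformly continuous function $u$ with $u(0,\cdot)=u_0$. By Propositions \ref{prop:lower} and \ref{prop:upper}, $u$ is a viscosity solution of \eqref{hHJ}. Hence $u=\ol u$, which contradicts the last display.
\end{proof}

%%%%%%%%%%
\end{document}
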